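\documentclass{article}
\usepackage{amsmath,amssymb}
\usepackage{algorithmic}
\usepackage{algorithm}

\def\EE{\mathbb E}
\def\RR{\mathbb R}
\def\ZZ{\mathbb Z}
\def\cG{\mathcal G}
\newcommand{\qed}{\hfill$\square$\bigskip}
\newcommand{\raf}[1]{(\ref{#1})}
\newcommand{\proof}{\noindent {\bf Proof}~~}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\polylog}{\operatorname{polylog}}
\newcommand{\Max}{\textsc{White}}
\newcommand{\Min}{\textsc{Black}}
\newcommand{\bone}{\mathbf 1}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\title{A Doubling Algorithm for Mean Payoff Stochastic Games with Perfect
Information and Few Random Positions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Boros, Elbassioni, Gurvich, and Makino proved that a mean payoff stochastic game
with perfect information, or BWR-game, can be solved in
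$(nDk)^{O(k)}R\cdot\polylog R$ time. Here $n$ is the number of positions, $k$ is
the number of random ones, $R$ bounds the integer local rewards, and $D$ is a
common denominator of the transition probabilities. We give a short and
elementary proof of this theorem, with the smaller bound
$\poly(n)D^{O(k)}R\cdot\polylog R$. The algorithm is value iteration with two
changes: each step subtracts a rounded estimate of the value, and the current
vector is doubled at regular intervals. Every doubling gives one more binary
digit of the values of all positions. Ergodic and non-ergodic games are treated
alike.
\end{abstract}

\section{Introduction}
\subsection{Basic concepts}

A \emph{BWR-game} $\cG=(G,p,r)$ is played on a finite digraph $G=(V,E)$ in which
every vertex has an outgoing arc; loops and parallel arcs are allowed. The
vertices, or \emph{positions}, are of three kinds, $V=V_W\cup V_B\cup V_R$. A
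token is moved along the arcs forever. The next arc is picked by the player
\Max\ when the token is in $V_W$, by the player \Min\ when it is in $V_B$, and
according to given probabilities $p(v,u)>0$ when it is at a \emph{random}
position $v\in V_R$. Each arc $e$ carries a \emph{local reward} $r(e)\in\ZZ$. If
$e_1,e_2,\ldots$ are the arcs traversed, then \Max\ seeks to maximize, and \Min\
to minimize, the \emph{mean payoff}
\[
\liminf_{T\to\infty}\frac1T\sum_{i=1}^T\EE[r(e_i)].
\]
A \emph{pure stationary} strategy fixes one outgoing arc at each position of its
owner. By the theorem of Gillette \cite{Gil57} and Liggett and Lippman
\cite{LL69}, each player has such a strategy that is \emph{uniformly optimal},
that is, optimal from every initial position. To \emph{solve} the game is to find
these two strategies. The game is \emph{ergodic} if all initial positions have
the same value.

\medskip

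The model goes back to Gurvich, Karzanov, and Khachiyan \cite{GKK88}. For games
without random positions, Zwick and Paterson \cite{ZP96} showed that value
iteration runs in pseudo-polynomial time. Another special case is formed by
Condon's simple stochastic games \cite{Con92}, which are fixed-parameter
tractable in the number of random positions \cite{GH08,IM12}.

Boros, Elbassioni, Gurvich, and Makino \cite{BEGM15} proved that all BWR-games
with a fixed number of random positions are solvable in pseudo-polynomial time.
Their proof has two parts. A pumping algorithm solves ergodic games and finds the
positions of largest and of smallest value. The general case is then reduced to
this one by guessing the order of the values of the random positions and
searching recursively through parametrized games. Other proofs of the first part
were later obtained by convex programming \cite{BEGM16} and, by Allamigeon,
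Gaubert, Katz, and Skomra \cite{AGKS22}, by value iteration. Both rely on
\cite{BEGM15} for the second part.

Recent preprints go beyond pseudo-polynomial bounds. The positions of nonnegative
value are found in quasi-polynomial time in \cite{Ope26}. Lu, Xiao, and Fang
\cite{LXF26} solve BWR-games in $(|V|+|E|)^{O(2^k)}$ arithmetic operations, where
$k=|V_R|$. On the way, adapting an extremal-price search of OpenAI, they
approximate fixed points of nonexpansive maps in the maximum norm in polynomial
time; see also \cite{Conc26}. Together with the reduction to discounted games
\cite{AM09}, this gives a polynomial bound for every $k$, and so another route to
the theorem of \cite{BEGM15}. That search is a recursive multiplicative-weights
scheme over an exponentially large, implicitly stored pool of experts, with a
convex optimization at each step. Our aim is a simple proof, and we do not
compete with these running times.

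\subsection{Main result}

Let $n=|V|$, $m=|E|$, and $k=|V_R|$. Let $R\ge1$ be an integer with $|r(e)|\le R$
for all arcs $e$, and let all transition probabilities be multiples of $1/D$,
where $D$ is a positive integer ($D=1$ if $k=0$).

\begin{theorem}\label{t-main}
The values of all positions of a BWR-game, and uniformly optimal pure stationary
strategies of both players, can be found in
$D^{3k}R\cdot\poly(m,\log D,\log R)$ time.
\end{theorem}

Among parallel arcs a player needs only the best one, and at most $D$ arcs leave
a random position. So we may assume that $m\le n^2+kD$, and the bound is at most
$\poly(n)D^{O(k)}R\cdot\polylog R$. This implies the bound
$(nDk)^{O(k)}R\cdot\polylog R$ of \cite[Theorem~1]{BEGM15} (to be read with a
factor $\poly(n)$ when $k=0$). The only fact about games that we use without
proof is the existence of uniformly optimal strategies.

\subsection{Main ideas of the proof}

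Let $\mu$ be the vector of values. In $S$ steps, ordinary value iteration
produces a vector $x$ within a pseudo-polynomial distance $B$ of $S\mu$. This
does not determine $\mu$ unless $S$ is exponentially large, because different
values can be exponentially close in $n$, even for $k=1$ \cite{BEGM13}. We
reach such an $S$ by doubling. Replacing $(x,S)$ by $(2x,2S)$ costs nothing, but
raises the error to $2B$. The whole task is to bring the error back to $B$ in a
number of steps that does not depend on $S$.

What makes this possible is that the mean payoff of a \emph{recurrent class} is
always a fraction with denominator at most $nD^k$. We call such fractions
\emph{levels}; after scaling the rewards, they are at least $5$ apart. Against an
optimal strategy of \Max, the mean payoff of a recurrent class is at least the
value of its positions. Being a level, it is even at least this value
\emph{rounded up to a level}.

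Now let us charge \Max, in each step and at each position $v$, a fee that lies
well inside the gap between the two levels surrounding the estimate $x(v)/S$. If
the estimate is too low, by however little, then the fee is less than the
rounded-up value by a fixed margin, and \Max\ makes a profit. If it is too high,
\Min\ makes a profit for the same reason. The error therefore falls at a constant
rate, and $2B$ steps suffice. Once the values can be computed, optimal strategies
are found by deleting arcs one at a time.

\medskip

Several ingredients are known. The closest work is \cite{AGKS22}, where value
iteration with rounding errors is analyzed by means of potentials of small norm
and the separation of mean payoffs. Estimates like those of
Section~\ref{s-markov} appear in \cite{BEGM15} and, in sharp form, in the work of
Skomra \cite{Sko21}; we include a short proof. Lemma~\ref{l-pot} uses the
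standard vanishing discount argument (see, e.g., \cite{Put94}), and recovering
strategies by arc deletion is taken from \cite{ZP96}. Halving the error phase by
phase is the usual scaling method, familiar also from subgradient methods with
geometrically decreasing steps \cite{Gof77}. What we believe to be new is the
position-dependent rounded fee, and its analysis in Lemmas~\ref{l-pot}
and~\ref{l-phase}.

\section{Preliminaries}

Throughout, $\|\cdot\|$ is the maximum norm and
\[
Q=nD^k.
\]
Inequalities, minima, and rounding of vectors are taken coordinatewise. A number
added to a vector is added to each coordinate.

\subsection{BWR-games and their values}

A pair $s=(s_W,s_B)$ of pure stationary strategies is called a \emph{situation}.
It turns $\cG$ into a Markov chain with transition matrix $P_s$. For
$f:E\to\RR$, let $f_s(v)$ be the expected value of $f$ on the move made from $v$,
and let $\mu_s(v)$ be the mean payoff when the chain starts at $v$. Then
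$\mu_s=P_s\mu_s$. On a recurrent class with stationary distribution $\pi$, the
function $\mu_s$ is constant and equal to $\pi r_s$.

\begin{theorem}[\cite{Gil57,LL69}]\label{t-LL}
Every BWR-game has a vector of values $\mu\in\RR^V$ and a situation
$s^*=(s_W^*,s_B^*)$ such that, from every position $v$, the mean payoff is at
least $\mu(v)$ when $s_W^*$ is played against any strategy of \Min, and at most
$\mu(v)$ when $s_B^*$ is played against any strategy of \Max. The opposing
strategies may be randomized and may depend on the history.
\end{theorem}

In particular, $\mu=\mu_{s^*}$. A player may take any arc first and follow $s^*$
afterwards, and the first reward does not affect the mean payoff. Hence, for
every arc $(v,u)$,
\begin{equation}\label{e-value}
\mu(u)\ge\mu(v)\ \text{ if } v\in V_B,\qquad
\mu(u)\le\mu(v)\ \text{ if } v\in V_W;\qquad\text{also,}\quad \mu=P_{s^*}\mu.
\end{equation}
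One step of value iteration is the map $F:\RR^V\to\RR^V$ given by
\[
F(x)(v)=\begin{cases}
\max_{(v,u)\in E}\,\bigl(r(v,u)+x(u)\bigr)&\text{for }v\in V_W,\\
\min_{(v,u)\in E}\,\bigl(r(v,u)+x(u)\bigr)&\text{for }v\in V_B,\\
\sum_{(v,u)\in E}p(v,u)\bigl(r(v,u)+x(u)\bigr)&\text{for }v\in V_R.
\end{cases}
\]
It is monotone and satisfies $F(x+c)=F(x)+c$ for $c\in\RR$. Consequently,
$\|F(x)-F(x')\|\le\|x-x'\|$.

\subsection{Markov chains}\label{s-markov}

Fix a situation $s$ and a set $Z\subseteq V$ that meets every recurrent class of
$P_s$. Start the chain at $v$, and stop it after the first move that ends in $Z$.
For $f:E\to\ZZ$, let $\sigma_f(v)$ be the expected sum of $f$ over the moves
made. Thus $\sigma_{\bone}(v)$ is the expected number of moves, where $\bone$ is
the all-ones function.

\begin{lemma}\label{l-chain}
There is an integer $d$, $1\le d\le D^k$, such that for every $f:E\to\ZZ$ the
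vector $d\sigma_f$ is integral and $\|d\sigma_f\|\le Q\|f\|$. In particular,
$\sigma_{\bone}\le Q$.
\end{lemma}
\proof
Let $P$ be the matrix $P_s$ with the columns of $Z$ replaced by zeros. The chain
stops with probability $1$, so $P^t\to0$. Hence $N=(I-P)^{-1}=\sum_{t\ge0}P^t$
exists, and $\sigma_f=Nf_s$. The entry $N(v,u)$ is the expected number of moves
made from $u$ when the start is $v$, so $0\le N(v,u)\le N(u,u)$.

For $X\subseteq V$, let $P_X$ be the principal submatrix of $P$ on $X$, and put
$\Delta(X)=\det(I-P_X)$, with $\Delta(\emptyset)=1$. By Cramer's rule,
$\Delta(X\setminus\{u\})/\Delta(X)$ is the $(u,u)$ entry of
$(I-P_X)^{-1}=\sum_{t\ge0}P_X^t$, which is at least $1$. Induction on $|X|$ gives
$0<\Delta(X)\le1$. Taking $X=V$, we also get $N(u,u)\le1/\Delta(V)$.

Put $d=D^k\Delta(V)\in(0,D^k]$. All entries of $dN$ lie in $[0,D^k]$, so
$\|d\sigma_f\|\le Q\|f\|$. Finally, multiply by $D$ the $k$ equations of
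$(I-P)\sigma_f=f_s$ that belong to random positions. The resulting system is
integral and has determinant $d$. Hence $d$ and $d\sigma_f$ are integral.
\qed

\begin{lemma}\label{l-den}
For every situation $s$, the number $\mu_s(v)$ is a fraction with denominator at
most $Q$ if $v$ is recurrent, and at most $Q^{n+1}$ in any case.
\end{lemma}
\proof
Let $Z$ consist of one position from each recurrent class. For $z\in Z$, the mean
payoff is the expected reward of an excursion from $z$ divided by its expected
length: $\mu_s(z)=d\sigma_r(z)/(d\sigma_{\bone}(z))$. By Lemma~\ref{l-chain},
this proves the first claim. In general, $\mu_s(v)$ is the sum over $z\in Z$ of
$\mu_s(z)$ times the probability of stopping at $z$. This probability equals
$\sigma_f(v)$, where $f$ is the indicator of the arcs entering $z$, so it is a
multiple of $1/d$. Thus $\mu_s(v)$ has denominator at most
$dQ^{|Z|}\le Q^{n+1}$.
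\qed

\subsection{Levels and potentials}

We now multiply all local rewards by $5Q^2$, which does not change the optimal
strategies. From here on, $r$, $\mu$, and $F$ refer to the scaled game, while $R$
keeps its meaning. Put
\[
U=5Q^2R,\qquad H=2QU,\qquad B=H+U+2,
\]
so that $\|r\|\le U$ and $\|\mu\|\le U$. A \emph{level} is a number $5Q^2a/q$,
where $a$ and $q$ are integers with $1\le q\le Q$ and $|a|\le qR$. The extreme
levels are $\pm U$, and distinct levels differ by at least $5$. By
Lemma~\ref{l-den}, the mean payoff of every recurrent class of every situation is
a level.

Let $\overline\mu(v)$ be the smallest level that is at least $\mu(v)$, and
$\underline\mu(v)$ the largest level that is at most $\mu(v)$. The next lemma
says that, up to potentials of small norm, each player can secure the value
rounded in his or her own favor.

\begin{lemma}\label{l-pot}
There are potentials $h^-\in[-H,0]^V$ and $h^+\in[0,H]^V$ such that, for all
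$S\ge0$,
\begin{align}
F(S\mu+h^-)&\ge S\mu+h^-+\overline\mu,\label{e-low}\\
F(S\mu+h^+)&\le S\mu+h^++\underline\mu.\label{e-up}
\end{align}
\end{lemma}
\proof
We prove \raf{e-low}; exchanging the players and the signs gives \raf{e-up}. Let
$F^*$ be defined as $F$, but with \Max\ restricted to the arcs of $s_W^*$. By
\raf{e-value}, for all $h\in\RR^V$ we have
\[
F(S\mu+h)\ge F^*(S\mu+h)\ge S\mu+F^*(h).
\]
So it suffices to find $h^-\in[-H,0]^V$ with $F^*(h^-)\ge h^-+\overline\mu$.

For $0<\beta<1$, the map $g\mapsto\min\{0,F^*(\beta g)-\overline\mu\}$ is a
contraction. Let $g=g_\beta\le0$ be its fixed point, and $Z=\{v\mid g(v)=0\}$.
Let $s_B$ pick arcs attaining the minima in $F^*(\beta g)$, and put
$s=(s_W^*,s_B)$. Then
\begin{equation}\label{e-g}
g=r_s-\overline\mu+\beta P_sg\qquad\text{on }V\setminus Z.
\end{equation}

Suppose that some recurrent class $C$ of $P_s$ misses $Z$. Let $\pi$ be its
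stationary distribution and $\lambda=\pi r_s$ its mean payoff. Since $s_W^*$ is
optimal, $\lambda\ge\mu(v)$ for all $v\in C$. Since $\lambda$ is a level, it
follows that $\lambda\ge\overline\mu(v)$ for all $v\in C$. Averaging \raf{e-g}
with respect to $\pi$ gives $(1-\beta)\pi g=\lambda-\pi\overline\mu\ge0$. This is
impossible, as $g<0$ on $C$.

Hence $Z$ meets every recurrent class. By \raf{e-g}, for $v\notin Z$ the number
$g(v)$ is the expected discounted sum of $r_s-\overline\mu$ along the chain until
it reaches $Z$. Each term is at most $2U$ in absolute value, and the expected
number of terms is at most $Q$ by Lemma~\ref{l-chain}. Thus
$g_\beta\in[-H,0]^V$, and by definition
$F^*(\beta g_\beta)\ge g_\beta+\overline\mu$. Any limit point of $g_\beta$ as
$\beta\to1$ can serve as $h^-$.
\qed

The potentials are needed only for the analysis and are never computed.

\section{Approximating the values}

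\subsection{Description of the doubling algorithm}

Define the \emph{fee} $\varphi:\RR\to\ZZ$ as follows. If $t<-U$, then
$\varphi(t)=-U-2$. Otherwise $\varphi(t)=\lceil\lambda\rceil+2$, where $\lambda$
is the largest level not exceeding $t$. Then $|\varphi(t)|\le U+2$. Since the
levels are at least $5$ apart, for every level $\lambda$ we have
\begin{equation}\label{e-fee}
t<\lambda\ \Longrightarrow\ \varphi(t)\le\lambda-2,\qquad\qquad
t\ge\lambda\ \Longrightarrow\ \varphi(t)\ge\lambda+2.
\end{equation}
Procedure DOUBLE$(\cG,L)$ runs in $L$ phases. A phase consists of one doubling
followed by $2B$ steps. The rounding in line~\ref{a-y} serves only to keep the
numbers short.

\begin{algorithm}[htb]
\caption{DOUBLE$(\cG,L)$}
\label{a-double}
\begin{algorithmic}[1]
\REQUIRE A (scaled) BWR-game $\cG$ and a positive integer $L$
\ENSURE A vector $x\in\ZZ^V$ with $\|x-2^L\mu\|\le B$
\STATE $x:=0$; $S:=1$
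\FOR{$j=1,\ldots,L$}
\STATE $x:=2x$; $S:=2S$
\FOR{$i=1,\ldots,2B$}
\STATE $y:=\lfloor F(x)\rfloor$ \label{a-y}
\STATE $x(v):=y(v)-\varphi(y(v)/S)$ for all $v\in V$
\ENDFOR
\ENDFOR
\RETURN $x$
\end{algorithmic}
\end{algorithm}

As an illustration, consider a single position with a loop of reward $\lambda$,
which is a level. By \raf{e-fee}, a step raises $x$ by at least $2$ if
$x<(S-1)\lambda$, and lowers it by at least $2$ otherwise, no matter how large
$S$ is. With $\varphi(t)=t$ and no rounding, we would get discounted value
iteration, in which a step removes only the fraction $1/S$ of the error.

\subsection{Proof of correctness}

\begin{lemma}\label{l-phase}
Procedure {\rm DOUBLE}$(\cG,L)$ maintains $\|x-S\mu\|\le3B$ after every doubling
and every step, and $\|x-S\mu\|\le B$ at the end of every phase. In particular,
its output satisfies $\|x-2^L\mu\|\le B$.
\end{lemma}
\proof
Initially $\|x-S\mu\|\le U\le B$. Consider a phase that begins with error at most
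$B$. Let $x_0$ be the vector after the doubling, so that $\|x_0-S\mu\|\le2B$ for
the new $S$, and let $x_i$ be the vector after $i$ steps. Put
$c_i=\max\{2B-i,\,U+2\}$. We claim that
\begin{equation}\label{e-inv}
S\mu+h^--c_i\ \le\ x_i\ \le\ S\mu+h^++c_i\qquad\text{for }i=0,1,\ldots,2B.
\end{equation}
This gives $\|x_i-S\mu\|\le H+c_i$, and hence the lemma, since $c_i\le2B$ and
$H+c_{2B}=B$.

For $i=0$, the claim holds because $h^-\le0\le h^+$. Assume it for some $i<2B$,
and let $y=\lfloor F(x_i)\rfloor$. By the monotonicity of $F$ and
Lemma~\ref{l-pot},
\begin{equation}\label{e-y}
S\mu+h^--c_i+\overline\mu-1\ \le\ y\ \le\ S\mu+h^++c_i+\underline\mu.
\end{equation}
Fix a position $v$, and write $t=y(v)/S$, so that $x_{i+1}(v)=y(v)-\varphi(t)$.

We first prove the lower bound. If $t<\mu(v)$, then $t<\overline\mu(v)$, and so
$\varphi(t)\le\overline\mu(v)-2$ by \raf{e-fee}. Now \raf{e-y} gives
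\[
x_{i+1}(v)\ge S\mu(v)+h^-(v)-(c_i-1).
\]
If $t\ge\mu(v)$, then $y(v)\ge S\mu(v)$, and $\varphi(t)\le U+2$ gives
\[
x_{i+1}(v)\ge S\mu(v)-(U+2)\ge S\mu(v)+h^-(v)-(U+2).
\]
Both cases yield the lower bound, because $c_{i+1}=\max\{c_i-1,\,U+2\}$.

The upper bound is similar. If $t\ge\mu(v)$, then
$\varphi(t)\ge\underline\mu(v)+2$ by \raf{e-fee}, and \raf{e-y} gives
$x_{i+1}(v)\le S\mu(v)+h^+(v)+c_i-2$. If $t<\mu(v)$, then
$x_{i+1}(v)\le S\mu(v)+U+2$.
\qed

\section{Finding optimal strategies}

\subsection{Description of the main algorithm}

Let $L$ be the least integer with $2^L>4BQ^{2n+2}$. Suppose that $\cG'$ is
obtained from $\cG$ by deleting some arcs of the players, leaving at least one
arc out of every position. All of the above applies to $\cG'$ with the same
constants. Let $\mu'$ be its vector of values, and let $x$ and $x'$ be the
outputs of DOUBLE$(\cG,L)$ and DOUBLE$(\cG',L)$. Then
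\begin{equation}\label{e-test}
\mu'=\mu\quad\Longleftrightarrow\quad\|x'-x\|\le2B.
\end{equation}
Indeed, the forward implication follows from Lemma~\ref{l-phase}. If
$\mu'\ne\mu$, then Lemma~\ref{l-den} gives $\|\mu'-\mu\|\ge Q^{-2n-2}$, and so
$\|x'-x\|\ge2^LQ^{-2n-2}-2B>2B$.

Algorithm~\ref{a-solve} uses this test to discard every arc that a player can do
without.

\begin{algorithm}[htb]
\caption{SOLVE$(\cG)$}
\label{a-solve}
\begin{algorithmic}[1]
\REQUIRE A (scaled) BWR-game $\cG$
\ENSURE Uniformly optimal pure stationary strategies of both players
\STATE $x:=\text{DOUBLE}(\cG,L)$
\FOR{each of the two players}
\STATE $\cG':=\cG$
\FOR{each arc $e$ leaving a position of this player}
\IF{$\cG'$ has another arc with the same tail as $e$, and
$\|\text{DOUBLE}(\cG'-e,L)-x\|\le2B$}
\STATE $\cG':=\cG'-e$
\ENDIF
\ENDFOR
\STATE {\bf output} the arcs of this player that remain in $\cG'$
\ENDFOR
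\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{l-solve}
For each player, the arcs output by {\rm SOLVE}$(\cG)$ form a uniformly optimal
pure stationary strategy in $\cG$.
\end{lemma}
\proof
Consider \Max; the argument for \Min\ is the same. By \raf{e-test}, the final
game $\cG'$ has values $\mu$. By Theorem~\ref{t-LL}, \Max\ has a pure stationary
strategy $s_W$ that guarantees $\mu$ in $\cG'$. As \Min\ has lost no arcs, $s_W$
guarantees $\mu$ in $\cG$ as well.

Suppose that an arc $e$ of \Max\ remains in $\cG'$ but is not used by $s_W$. When
$e$ was examined, the current game without $e$ contained all arcs of $s_W$ and of
$s_B^*$. Its vector of values was therefore $\mu$, and by \raf{e-test} the arc
$e$ was deleted, a contradiction. So the output is exactly $s_W$.
\qed

\subsection{Running time analysis}

\noindent{\bf Proof of Theorem~\ref{t-main}.}~
By Lemma~\ref{l-solve}, Algorithm~\ref{a-solve} solves the game. The exact values
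are then the mean payoffs of a Markov chain, which are found in polynomial time
by solving linear equations.

The algorithm calls DOUBLE at most $m+1$ times, and each call makes $2BL$ steps,
where
\[
B=O(Q^3R)=O(n^3D^{3k}R),\qquad L=O(n\log(2Q)+\log R).
\]
Since $k\le n\le m$, we have $L\le\poly(m,\log D,\log R)$. The $O(Q^2R)$ levels
are listed and sorted once, after which $\varphi$ is evaluated by binary search.
A step thus takes $O(m+n\log(2QR))$ arithmetic operations. By
Lemma~\ref{l-phase}, we always have $\|x\|\le2^LU+3B$, so all numbers involved
have $O(L)$ bits. The total time is $D^{3k}R\cdot\poly(m,\log D,\log R)$.
\qed

\begin{remark}
The exponent of $n$ in Theorem~\ref{t-main} does not depend on $k$. The theorem
therefore also contains the refinements stated in \cite{BEGM15}, namely the bound
$(tDk)^{O(k)}R\cdot\poly(n,\log R)$ for stochastic terminal payoff games with $t$
terminals and the bound $k^{O(k)}\poly(n)$ for simple stochastic games. For the
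latter games, where $D=2$ and $R=1$, it gives $8^k\poly(n)$; the specialized
algorithm of \cite{IM12} is faster.
\end{remark}

\end{document}
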